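\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\half}{\tfrac12}
\newcommand{\J}{\mathcal J}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\allowdisplaybreaks

\title{Joint moments of the Riemann zeta function with real exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Curran and Heycock gave upper bounds for the joint moments of the Riemann zeta function and its first $n$ derivatives when all the exponents are non-negative. We prove the corresponding lower bounds, unconditionally, for arbitrary real exponents with sum $2k\geq0$. We extend the upper bounds to an explicit polyhedron of exponents of either sign, unconditionally for $k\leq 2$, and show that for $k>2$ they are equivalent to the conjectured bound for the $2k^{\text{th}}$ moment. On the Riemann hypothesis we obtain them for all $k\geq 0$ in a second polyhedron, which contains the first. Up to their boundaries, these are the largest ranges allowed locally by the functional equation and by the Riemann hypothesis respectively.
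\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq1$, let $k\geq0$, and let $h_1,\dots,h_n$ be real. Put
\[
h:=h_1+\dots+h_n,\qquad h_0:=k-h,\qquad H:=\sum_{j=1}^n jh_j .
\]
We study the joint moments
\[
\J_T:=\int_T^{2T}|\zeta(\half+it)|^{2k-2h}\prod_{j=1}^n|\zeta^{(j)}(\half+it)|^{2h_j}\,dt ,
\]
for which random matrix theory suggests the order of magnitude
\begin{equation}\label{eq:order}
\J_T\asymp T(\log T)^{k^2+2H}.
\end{equation}
For $n=1$ and $h<k+\half$ this prediction goes back to Keating and Snaith \cite{KS} and Hughes \cite{Hughes}. The random matrix averages with higher derivatives are treated in \cite{KW,AGKW}.

When there are no derivatives, Heap and Soundararajan \cite{HS} proved for every $k\geq 0$ that
\begin{equation}\label{eq:HS}
\int_T^{2T}|\zeta(\half+it)|^{2k}\,dt\gg T(\log T)^{k^2}.
\end{equation}
The matching estimate
\begin{equation}\label{eq:HRS}
\int_T^{2T}|\zeta(\half+it)|^{2k}\,dt\ll T(\log T)^{k^2}
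\end{equation}
is due to Heap, Radziwi\l\l\ and Soundararajan \cite{HRS} for $0\leq k\leq2$, and to Harper \cite{Harper} for all $k\geq0$ on the Riemann hypothesis (RH). Following earlier work of Milinovich \cite{Mil} and Curran \cite{Curran}, Curran and Heycock \cite{CH} proved the upper bound in \eqref{eq:order} when $h_1,\dots,h_n\geq0$ and $h\leq k$, assuming RH if $k>2$. They proved the lower bound for $n=1$ and left the case of higher derivatives open. Lower bounds for joint moments with integer exponents appear in recent work of Durkan and Page \cite{DP}.

For non-negative $h_1,\dots,h_n$ our main result takes the following form.

\begin{theorem}\label{thm:main}
Let $k\geq0$ and $h_1,\dots,h_n\geq0$, and suppose that
\begin{equation}\label{eq:mult}
\sum_{j=1}^n\min(j,m)\,h_j<mk+\half\qquad\text{for }1\leq m\leq n.
\end{equation}
Then $\J_T\asymp T(\log T)^{k^2+2H}$, unconditionally if $k\leq2$, and on RH if $k>2$.
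\end{theorem}

\noindent
Condition \eqref{eq:mult} is automatic when $h\leq k$. It reduces to $h<k+\half$ when $n=1$, and more generally whenever $h_2+\dots+h_n\leq k$. Its $m^{\text{th}}$ inequality ensures that the integral converges at a zero of multiplicity $m$.

The lower bound needs neither RH nor any restriction on the $h_j$. Here and below $U:=T^{1/4}$.

\begin{theorem}\label{thm:lower}
For every $k\geq0$ and all real $h_1,\dots,h_n$,
\[
\J_T\gg(\log T)^{2H}\int_{T+U}^{2T-U}|\zeta(\half+it)|^{2k}\,dt\gg T(\log T)^{k^2+2H}.
\]
\end{theorem}

Our upper bounds also allow negative powers of the derivatives. The admissible exponents are described by two finite sets of vectors $v=(v_0,\dots,v_n)$. Informally, $v$ stands for an interval of length $\delta/\log T$ on which the normalised $j^{\text{th}}$ derivative has relative size $\delta^{v_j}$. Write $x_+=\max(x,0)$.

Let $\V_n$ consist of the vectors of non-negative integers with least entry $0$ that have the following properties, where we set $v_j=(v_n+n-j)_+$ for $j>n$.
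\begin{itemize}
\item[(V1)] $v_{j+1}\geq v_j-1$ for all $j\geq0$.
\item[(V2)] If $v_m<v_j$ for all $j<m$ (in particular, if $m=0$), then for each $d\geq m$ fewer than half of the integers $j\in[m,d]$ satisfy $v_j>v_m$.
\end{itemize}
Applying (V2) with $d=2n-1$ and the least $m$ for which $v_m=0$, we find that $v_n\leq n-1$. Hence $\V_n$ is finite.

Let $\W_n$ consist of the vectors
\begin{equation}\label{eq:W}
v_j=\half\bigl((m-j)_++(M-j)_++\mathbf 1_S(j)\bigr),
\end{equation}
where $0\leq m\leq M\leq n$ are integers and $S\subseteq\{m+1,\dots,M-1\}$ contains no two consecutive integers.

\begin{theorem}\label{thm:upper}
Let $k\geq0$ and let $h_1,\dots,h_n$ be real.
\begin{itemize}
\item[(i)] If $\sum_{j=0}^nh_jv_j>-\half$ for every $v\in\V_n$, then unconditionally
\begin{equation}\label{eq:compare}
\J_T\ll(\log T)^{2H}\int_{T-U}^{2T+U}|\zeta(\half+it)|^{2k}\,dt .
\end{equation}
Consequently \eqref{eq:order} holds if $k\leq2$, and for each $k>2$ it is equivalent to \eqref{eq:HRS}.
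\item[(ii)] Assume RH. If $\sum_{j=0}^nh_jv_j>-\half$ for every $v\in\W_n$, then \eqref{eq:order} holds.
\end{itemize}
\end{theorem}

\noindent
Each $v\in\W_n$ is the mean of its floor and its ceiling, both of which lie in $\V_n$, so the range in (ii) contains the range in (i). For $n=2$ the conditions in (i) are
\[
h_1+h_2<k+\half,\qquad h_1+2h_2<2k+\half,\qquad -\half<h_2<k+\half,
\]
and RH removes the lower bound on $h_2$. As another example, let $0\leq r<n$ and $n\geq2$. The two-derivative moments considered by Keating and Wei \cite{KW} satisfy
\[
\int_T^{2T}|\zeta^{(r)}(\half+it)|^{2k-2a}|\zeta^{(n)}(\half+it)|^{2a}\,dt\asymp T(\log T)^{k^2+2rk+2(n-r)a}
\]
unconditionally for $0\leq k\leq2$ and $-\frac1{2(n-1)}<a<k+\frac1{2(n-r)}$. On RH the same holds for all $k\geq0$ and all $a<k+\frac1{2(n-r)}$.

We do not prove \eqref{eq:HRS} for any new $k$. One also expects \eqref{eq:order} to persist beyond our ranges when $n\geq2$, because the zeros should be simple and repel each other, and we do not prove this. Our last theorem explains the obstruction. For part (ii), note that on the scale $1/\log T$ the functional equation makes zeta resemble a constant multiple of $e^{-ix/2}u(x)$ with $u$ real, and RH says that the zeros of $u$ are real.

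\begin{theorem}\label{thm:opt}
\leavevmode
\begin{itemize}
\item[(i)] Assume RH, and suppose that \eqref{eq:mult} fails for some $m$. If $T$ is large and zeta has a zero of multiplicity $m$ with ordinate in $[T,2T]$, then $\J_T=\infty$.
\item[(ii)] Suppose that $\sum_{j=0}^nh_jv_j<-\half$ for some $v\in\V_n\cup\W_n$. Then there are real polynomials $u_\delta$ of degree at most $2n$, tending to a non-zero polynomial as $\delta\to0$, such that $f_\delta(x)=e^{-ix/2}u_\delta(x)$ satisfies
\[
\int_{-1}^1\prod_{j=0}^n|f_\delta^{(j)}(x)|^{2h_j}\,dx\longrightarrow\infty .
\]
If $v\in\W_n$, then the $u_\delta$ may be taken to have only real zeros.
\end{itemize}
\end{theorem}

In contrast with \cite{Curran,CH}, we use no twisted fourth moments. In Section \ref{sec:mean} we show that the $2k^{\text{th}}$ moment keeps its order of magnitude when it is weighted by a power less than $1$ of a normalised ratio of consecutive derivatives. Theorem \ref{thm:lower} is deduced from this by H\"older's inequality in Section \ref{sec:lower}. The upper bounds then require only a pointwise estimate for the integrand. We obtain it from the functional equation in Section \ref{sec:uncond}, and from the Newton polygon of a Jensen polynomial in Section \ref{sec:RH}. Section \ref{sec:opt} contains the proof of Theorem \ref{thm:opt}.

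\section{A Mean Value Estimate for Ratios of Derivatives}\label{sec:mean}

\subsection{Notation}
Throughout, $T$ is large and $L:=\log T$. Implied constants may depend on $k$, $n$, the $h_j$ and the parameter $\lambda$ below. For $T-1\leq t\leq 2T+1$ set
\[
D_j(t):=L^{-j}|\zeta^{(j)}(\half+it)|,\qquad \Phi:=\prod_{j=0}^nD_j^{2h_j},
\]
so that $\J_T=L^{2H}\int_T^{2T}\Phi\,dt$. Also set
\[
Y:=\max_{0\leq j\leq n}D_j,\qquad X:=\max\Bigl(2,\ \max_{1\leq j\leq2n}\frac{D_j}{D_{j-1}}\Bigr).
\]

Write $\zeta(\half+it)=e^{\psi(t)}\Xi(t)$, where $\Xi(t)=\xi(\half+it)$ is real for real $t$. By Stirling's formula, $\psi'(t)=-iL/2+O(1)$ and the higher derivatives of $\psi$ are $O(1)$. Put
\[
u_j:=L^{-j}\Xi^{(j)}(t),\qquad E_j:=\sum_{r=0}^j\binom jr\Bigl(-\frac i2\Bigr)^{j-r}u_r .
\]
Leibniz's rule gives
\begin{equation}\label{eq:leibniz}
|e^{-\psi}|D_j=|E_j|+O\Bigl(L^{-1}\max_{r\leq j}|u_r|\Bigr)\qquad(0\leq j\leq4n).
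\end{equation}
When taking quotients or logarithms, we discard the finitely many $t$ at which some $D_j$ or $u_j$ with $j\leq 4n$ vanishes.

Finally, given an interval $I\subseteq[T,2T]$ of length at least $T/2$, define
\[
w(t):=(1+\operatorname{dist}(t,I))^{-8k-2}.
\]
Then $w(t)\leq(1+|y|)^{8k+2}w(t+y)$ for all real $t$ and $y$. The trivial bound $\zeta(\half+it)\ll1+|t|$ shows that
\begin{equation}\label{eq:tail}
\int_{\operatorname{dist}(t,I)\geq U}|\zeta(\half+it)|^{2k}w(t)\,dt\ll1 .
\end{equation}
The aim of this section is the following unconditional estimate.

\begin{proposition}\label{prop:key}
For $k\geq0$ and $0<\lambda<1$,
\[
\int_T^{2T}Y^{2k}X^\lambda w\,dt\ll\int_\R|\zeta(\half+it)|^{2k}w(t)\,dt .
\]
\end{proposition}

\subsection{Consequences of the functional equation}
We first show that not too many of the $D_j$ can be small at once. The algebraic input is a form of P\'olya's theorem on two-point interpolation \cite{Polya}.

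\begin{lemma}\label{lem:polya}
Let $A$ and $B$ be finite sets of non-negative integers such that
\[
|A\cap[0,d]|+|B\cap[0,d]|\leq d+1\qquad\text{for all integers }d\geq0 .
\]
Then the polynomials $(y-i/2)^r$, $r\in A$, together with $(y+i/2)^r$, $r\in B$, are linearly independent.
\end{lemma}

\begin{proof}
An affine change of variable replaces the two points by $0$ and $1$. A linear relation may then be taken to be real. It yields a non-zero real polynomial $P$, of degree $d$ say, for which at most $d+1$ of the $2d+2$ numbers $P^{(j)}(0),P^{(j)}(1)$, $0\leq j\leq d$, are non-zero.

Let $N_j$ be the number of distinct zeros of $P^{(j)}$ in $[0,1]$, and let $z_j$ be the number of these that are endpoints. Thus $z_0+\dots+z_d\geq d+1$. We have $N_0\geq z_0$, and $N_j\geq N_{j-1}-1+z_j$ by Rolle's theorem. Hence $N_d\geq1$, which is impossible since $P^{(d)}$ is a non-zero constant.
\end{proof}

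\begin{lemma}\label{lem:reflect}
There is a constant $C=C(n)\geq2$ with the following property. If $0\leq m\leq d\leq4n$ and $A\subseteq\{m,\dots,d\}$ satisfies $2|A|\geq d-m+1$, then
\[
D_m\leq C\max\{D_r:\ r<m\text{ or }r\in A\}.
\]
\end{lemma}

\begin{proof}
We may suppose that $m\notin A$. After decreasing $d$ and truncating $A$, we may also suppose that $2|A\cap[m,d']|\leq d'-m$ for $m\leq d'<d$. This forces $2|A|=d-m+1$. By Lemma \ref{lem:polya}, the $d+1$ polynomials
\[
(y-i/2)^r\quad(r<m),\qquad (y\pm i/2)^r\quad(r\in A)
\]
form a basis for the polynomials of degree at most $d$.

Let $\ell$ be the linear functional with $\ell(y^r)=u_r$. Then $\ell((y-i/2)^r)=E_r$, and $\ell((y+i/2)^r)=\overline{E_r}$ because the $u_r$ are real. Expanding the monomials in our basis gives
\[
\max_{r\leq d}|u_r|\ll\max\{|E_r|:\ r<m\text{ or }r\in A\}.
\]
By \eqref{eq:leibniz} we may replace $|E_r|$ by $|e^{-\psi}|D_r$, since for large $T$ the error is absorbed by the left-hand side. As $|e^{-\psi}|D_m\ll\max_{r\leq m}|u_r|$, the lemma follows.
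\end{proof}

Take $A=\{j,\dots,2j-1\}$ and $d=2j-1$, and let $m=0,1,\dots,j-1$ in turn. This gives
\begin{equation}\label{eq:block}
\max_{r<j}D_r\ll\max_{j\leq r<2j}D_r\qquad(1\leq j\leq2n).
\end{equation}
In particular $Y\ll D_nX^{n-1}$. Since $D_n\leq D_jX^{n-j}$ for $j\leq n$, we conclude that
\begin{equation}\label{eq:crude}
YX^{-2n}\ll D_j\leq Y\qquad(0\leq j\leq n).
\end{equation}

\subsection{Two estimates from function theory}
The first is a local version of the classical lemma on the logarithmic derivative. We write $\|F\|_R:=\max_{|z|\leq R}|F(z)|$.

\begin{lemma}\label{lem:logder}
Let $0<\lambda<1$, and let $F\not\equiv0$ be holomorphic on $|z|\leq14$. Then
\[
\int_{-1}^1\Bigl|\frac{F'}{F}(x)\Bigr|^\lambda dx\ll K^\lambda,\qquad\text{where }K:=2+\log\frac{\|F\|_{14}}{\|F\|_2}.
\]
\end{lemma}

\begin{proof}
Choose $z_0$ with $|z_0|\leq2$ and $|F(z_0)|=\|F\|_2$. Then $|F(z)/F(z_0)|<e^K$ for $|z-z_0|\leq12$. Let $z_1,\dots,z_N$ be the zeros of $F$ in $|z-z_0|\leq6$, listed with multiplicity. Jensen's formula gives $N\ll K$, and Landau's lemma \cite[\S3.9, Lemma $\alpha$]{Tit} gives
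\[
\frac{F'}{F}(z)=\sum_{r=1}^N\frac1{z-z_r}+O(K)\qquad(|z-z_0|\leq3).
\]
We bound the sum by the standard argument for Kolmogorov's inequality. Unless it is an empty sum, $G(z):=\sum_{\Im z_r\leq0}i/(z-z_r)$ has positive real part in the upper half-plane. There $\Re G^\lambda$ is a positive harmonic function, and it is at least $\cos(\pi\lambda/2)|G|^\lambda$. A positive harmonic function dominates the Poisson integral of its boundary values, so
\[
\frac{\cos(\pi\lambda/2)}{\pi}\int_\R\frac{|G(x)|^\lambda}{1+x^2}\,dx\leq|G(i)|^\lambda\leq N^\lambda .
\]
The zeros with $\Im z_r>0$ are handled by conjugation.
\end{proof}

The second is an inequality of Plancherel--P\'olya type \cite{PP}. Related convexity estimates are used in \cite{Mil} and \cite[\S4]{CH}.

\begin{lemma}\label{lem:max}
Let $k>0$ and $\zeta^*(t):=\max_{|z|\leq15/L}|\zeta(\half+it+z)|$. Then
\[
\int_T^{2T}\zeta^*(t)^{2k}w(t)\,dt\ll\int_\R|\zeta(\half+it)|^{2k}w(t)\,dt .
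\]
\end{lemma}

\begin{proof}
Apply the sub-mean value inequality to $|\zeta|^{2k}$ on discs of radius $1/L$, and use the functional equation to reflect points lying to the left of the critical line. This gives
\[
\zeta^*(t)^{2k}\ll L^2\int_0^{16/L}\int_{-16/L}^{16/L}|\zeta(\half+\delta+it+iy)|^{2k}\,dy\,d\delta .
\]
It therefore suffices to bound $\int_{T-1}^{2T+1}|\zeta(\half+\delta+it)|^{2k}w(t)\,dt$ uniformly for $0<\delta\leq16/L$.

Fix an integer $B\geq4+1/k$. For each $t$, the function $\zeta(s)\frac{s-1}{s}(s+\half-it)^{-B}$ is bounded and holomorphic in $\Re s\geq\half$. The $2k^{\text{th}}$ power of its modulus is subharmonic, so it is at most the Poisson integral of its boundary values. For $T-1\leq t\leq 2T+1$ we obtain
\[
|\zeta(\half+\delta+it)|^{2k}\ll\int_\R\frac{|\zeta(\half+it+iy)|^{2k}}{(1+|y|)^{8k+2}}\,\frac{\delta\,dy}{\delta^2+y^2}.
\]
Now multiply by $w(t)\leq(1+|y|)^{8k+2}w(t+y)$ and integrate over $t$.
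\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}
Suppose first that $k>0$. Fix $t\in[T,2T]$ and $1\leq j\leq2n$, and let
\[
F(z):=L^{1-j}\zeta^{(j-1)}(\half+it+iz/L).
\]
Then $|F^{(r)}(x)|=D_{j-1+r}(t+x/L)$ for $-1\leq x\leq1$, and Cauchy's estimate gives $\|F\|_{14}\ll\zeta^*(t)$. By \eqref{eq:block} and Cauchy's estimate again,
\[
Y(t+x/L)\ll\max_{2n\leq r<4n}D_r(t+x/L)\ll\|F\|_2\qquad(-1\leq x\leq1).
\]
Lemma \ref{lem:logder} now shows that
\[
\int_{-1}^1Y(t+x/L)^{2k}\Bigl(1+\Bigl|\frac{F'}{F}(x)\Bigr|^\lambda\Bigr)dx
\ll\|F\|_2^{2k}\Bigl(2+\log\frac{\|F\|_{14}}{\|F\|_2}\Bigr)\ll\|F\|_{14}^{2k}.
\]
Summing over $j$, we find that
\[
\int_{-1}^1(Y^{2k}X^\lambda)(t+x/L)\,dx\ll\zeta^*(t)^{2k}.
\]
Multiply by $w(t)\asymp w(t+x/L)$ and integrate over $t\in[T,2T]$. Each point of $[T,2T]$ has the form $t+x/L$ for a set of $x\in[-1,1]$ of measure at least $1$, so Lemma \ref{lem:max} completes the proof in this case.

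If $k=0$, we apply Lemma \ref{lem:logder} to $F(z)=\zeta^{(j-1)}(\half+it+iz)$ instead. Here $\|F\|_{14}\leq T^{O(1)}$, while the functional equation gives $\|F\|_2\geq|\zeta^{(j-1)}(-1+it)|\asymp T^2L^{j-1}$. Thus $K\ll L$, and the integral of $(D_j/D_{j-1})^\lambda$ over $[t-1,t+1]$ is $O(1)$. It follows that $\int_T^{2T}X^\lambda\,dt\ll T\ll\int_\R w\,dt$. \qed

\section{Lower Bounds: Proof of Theorem \ref{thm:lower}}\label{sec:lower}

In this section $I=[T+U,2T-U]$. We need \eqref{eq:HS} on this slightly shorter interval. For large $k$ the two ends cannot be removed by a pointwise bound, so we include a version of the argument of Radziwi\l\l\ and Soundararajan \cite{RS}.

\begin{lemma}\label{lem:RS}
For every $k\geq0$ we have $\int_I|\zeta(\half+it)|^{2k}\,dt\gg TL^{k^2}$.
\end{lemma}

\begin{proof}
If $k\leq1$, the convexity bound shows that $[T,2T]\setminus I$ contributes $o(T)$ to \eqref{eq:HS}. Suppose then that $k>1$. Write $1-1/k=\sum_{l\geq1}1/a_l$, where the $a_l$ are distinct powers of two, and put $a_0=k$. Let $x=T^{1/10}$, let $d_\beta$ denote the coefficients of $\zeta^\beta$, and set
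\[
A_l(t):=\sum_{r\leq x^{1/a_l}}\frac{d_{k/a_l}(r)}{r^{1/2+it}}\quad(l\geq1),\qquad B(t):=\sum_{r\leq x}\frac{d_k(r)}{r^{1/2+it}} .
\]
All but finitely many $A_l$ are identically $1$. Each of $B$ and $A_l^{a_l}$ has length at most $x$ and coefficients between $0$ and $d_k(r)$. The integral of its squared modulus over $I$ is therefore $\ll TL^{k^2}$, uniformly in $l$. H\"older's inequality with exponents $2k,2,2a_1,2a_2,\dots$ gives
\begin{equation}\label{eq:RSholder}
\Bigl|\int_I\zeta(\half+it)\overline{B(t)}\prod_{l\geq1}A_l(t)\,dt\Bigr|\ll\Bigl(\int_I|\zeta(\half+it)|^{2k}dt\Bigr)^{\frac1{2k}}\bigl(TL^{k^2}\bigr)^{1-\frac1{2k}} .
\end{equation}

On the left insert $\zeta(\half+it)=\sum_{r\leq T}r^{-1/2-it}+O(T^{-1/2})$ and integrate term by term. The error term and the off-diagonal terms contribute $O(T^{1/2+\varepsilon}x^2)=o(T)$. The diagonal terms are non-negative, and their sum is at least
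\begin{equation}\label{eq:diag}
|I|\sum_{(r_l)}\ \prod_{l\geq0}\prod_{p\mid r_l}\frac{k^2}{a_lp}.
\end{equation}
Here $r_0r_1r_2\cdots$ is squarefree and composed of primes $p\leq x^\eta$, for a constant $\eta>0$ to be chosen, and $r_l\leq x^{1/a_l}$ for all $l\geq0$.

Without the last restriction, the sum in \eqref{eq:diag} would equal $\Pi:=\prod_{p\leq x^\eta}(1+k^2/p)$. If $r_l>x^{1/a_l}$, then $\sum_{p\mid r_l}(a_l\log p/\log x)^{1/2}\geq1$. The restriction therefore removes at most
\[
\Pi\sum_{l\geq0}\sum_{p\leq x^\eta}\frac{k^2}{a_lp}\Bigl(\frac{a_l\log p}{\log x}\Bigr)^{1/2}\ll\Pi\,\eta^{1/2}\sum_{l\geq0}a_l^{-1/2}\ll \Pi\,\eta^{1/2}.
\]
For small fixed $\eta$, it follows that \eqref{eq:diag} is $\gg T\Pi\gg TL^{k^2}$. Together with \eqref{eq:RSholder} this proves the lemma.
\end{proof}

Now let $Q:=\int_\R|\zeta(\half+it)|^{2k}w(t)\,dt$. This is finite, and $Q\gg T$ by Lemma \ref{lem:RS}. Hence \eqref{eq:tail} gives $Q\ll\int_T^{2T}Y^{2k}w\,dt$. By \eqref{eq:crude}, there is a constant $b>0$ such that $\Phi\gg Y^{2k}X^{-b}$, whatever the signs of the $h_j$. With $\theta=1/(2b+1)$, H\"older's inequality and Proposition \ref{prop:key} give
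\[
Q\ll\Bigl(\int_T^{2T}Y^{2k}X^{-b}w\,dt\Bigr)^\theta\Bigl(\int_T^{2T}Y^{2k}X^{1/2}w\,dt\Bigr)^{1-\theta}\ll\Bigl(\int_T^{2T}\Phi\,dt\Bigr)^\theta Q^{1-\theta}.
\]
Thus $\int_T^{2T}\Phi\,dt\gg Q\geq\int_I|\zeta(\half+it)|^{2k}dt$, and Lemma \ref{lem:RS} completes the proof. \qed

\section{Upper Bounds: Proof of Theorems \ref{thm:main} and \ref{thm:upper}(i)}\label{sec:uncond}

\subsection{Reduction to a pointwise estimate}
In each part of Theorem \ref{thm:upper} the relevant set of vectors is finite. We may therefore fix $\lambda\in(0,1)$ such that
\begin{equation}\label{eq:lambda}
2\sum_{j=0}^nh_jv_j\geq-\lambda
\end{equation}
for all $v$ in that set. We shall prove that
\begin{equation}\label{eq:pointwise}
\Phi\ll Y^{2k}X^\lambda .
\end{equation}
Given this, Proposition \ref{prop:key} and \eqref{eq:tail} with $I=[T,2T]$ yield \eqref{eq:compare}, the term $O(1)$ being absorbed by \eqref{eq:HS}. Together with Theorem \ref{thm:lower}, this shows that \eqref{eq:HRS} implies \eqref{eq:order}. Conversely, \eqref{eq:order} implies \eqref{eq:HRS} by the first inequality of Theorem \ref{thm:lower}, applied at heights $3T/4$ and $5T/4$. Both parts of Theorem \ref{thm:upper} are thus reduced to \eqref{eq:pointwise}.

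\subsection{The pointwise estimate}
Suppose that \eqref{eq:lambda} holds on $\V_n$. Fix $t$, and define real numbers $x_0,\dots,x_{2n}$ by $D_j=YX^{-x_j}$. Then $x_{j+1}\geq x_j-1$ and $\min_{j\leq n}x_j=0$. By \eqref{eq:crude} we also have $x_j=O(1)$ for $j\leq n$. For $0\leq y<1$ put
\[
v_j(y):=\lfloor x_j+y\rfloor_+\qquad(0\leq j\leq2n).
\]
These integers satisfy (V1), the least of $v_0(y),\dots,v_n(y)$ is $0$, and
\begin{equation}\label{eq:average}
x_j=\int_0^1v_j(y)\,dy\qquad(0\leq j\leq n).
\end{equation}

Let $\varepsilon:=\log C/\log X$, with $C$ as in Lemma \ref{lem:reflect}. Call $y$ \emph{good} if each $x_j+y$ is at distance more than $\varepsilon$ from the integers. The remaining $y$ have measure $O(\varepsilon)$. We claim that $(v_0(y),\dots,v_n(y))\in\V_n$ when $y$ is good.

For such $y$, the inequality $v_r>v_m$ implies $x_r-x_m>\varepsilon$, and so $D_m>CD_r$. If (V2) failed for some $m\leq d\leq2n$, then the set $A=\{r\in[m,d]:v_r>v_m\}$ would contradict Lemma \ref{lem:reflect}. So (V2) holds for $d\leq2n$.

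Now replace $v_j$ by $(v_n+n-j)_+$ for all $j>n$. By (V1) this increases no entry with $j\leq2n$. Every $m$ to which (V2) applies is at most $n$, so (V2) still holds for $d\leq2n$. As noted in the introduction, this forces $v_n\leq n-1$. Hence $v_j=0$ for $j\geq2n-1$, and (V2) holds for all $d$. This proves the claim.

Using \eqref{eq:lambda} for good $y$ and $v_j(y)=O(1)$ for the others, we deduce from \eqref{eq:average} that $2\sum_{j\leq n}h_jx_j\geq-\lambda-O(\varepsilon)$. Since $X^\varepsilon=C$,
\[
\Phi=Y^{2k}X^{-2\sum_{j\leq n}h_jx_j}\ll Y^{2k}X^\lambda .
\]
This proves Theorem \ref{thm:upper}(i). \qed

\subsection{Non-negative exponents}
Suppose that $h_1,\dots,h_n\geq0$ and that \eqref{eq:mult} holds. Let $v\in\V_n$ and put $m=v_0$. By (V1) we have $v_j\geq(m-j)_+$. In particular $m\leq n$, since some entry of $v$ is $0$. Therefore
\[
\sum_{j=0}^nh_jv_j\geq\sum_{j=0}^n(m-j)_+h_j=mk-\sum_{j=1}^n\min(j,m)h_j>-\half .
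\]
Theorem \ref{thm:main} now follows from Theorem \ref{thm:upper}(i) and the known cases of \eqref{eq:HRS}. \qed

\section{Upper Bounds: Proof of Theorem \ref{thm:upper}(ii)}\label{sec:RH}

\subsection{Functions with only real zeros}
Call a non-zero real polynomial \emph{hyperbolic} if all its zeros are real. Both parts of the next lemma are classical in substance. The first rests on the argument behind the Gauss--Lucas theorem, and the second goes back to Jensen.

\begin{lemma}\label{lem:LP}
Let $u$ be a locally uniform limit on $\mathbb C$ of hyperbolic polynomials, and let $x$ be real. Then
\[
\Bigl|\Bigl(\frac d{dx}-\frac i2\Bigr)^ju(x)\Bigr|\asymp_j\max_{r\leq j}|u^{(r)}(x)|\qquad(j\geq0).
\]
Moreover, the polynomial $\sum_{j=0}^n\binom nju^{(j)}(x)y^j$ in $y$ is hyperbolic or identically zero.
\end{lemma}

\begin{proof}
By passing to the limit and using Hurwitz's theorem, we may assume that $u$ is a hyperbolic polynomial.

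If a polynomial $P$ has no zeros in $\Im z>0$, then $\Im(P'/P-i/2)\leq-\half$ at every point of $\Im z\geq0$ where $P\neq0$. So $P'-iP/2$ again has no zeros in $\Im z>0$, and $|P'-iP/2|\geq|P|/2$ on $\R$. By induction, the left-hand side of the first assertion is comparable to $\max_{r\leq j}|(\frac d{dx}-\frac i2)^ru(x)|$. A triangular change of basis shows that this is comparable to the right-hand side.

For real $a$, the operator $\frac d{dy}-a$ sends a hyperbolic polynomial to a hyperbolic polynomial or to zero, by Rolle's theorem. Factorising $u$, we see that
\[
u\Bigl(x+\frac d{dy}\Bigr)y^n=\sum_{j=0}^n\binom nju^{(j)}(x)y^{n-j}
\]
is hyperbolic or zero. Reversing the coefficients gives the second assertion.
\end{proof}

Next we show that two consecutive coefficients of a hyperbolic polynomial cannot both lie far below its Newton polygon. Sharper inequalities of a similar kind can be found in work of Tao \cite{Tao}.

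\begin{lemma}\label{lem:newton}
Let $\sum_{j=0}^nc_jy^j$ be hyperbolic with all $c_j\neq0$. Put $b_j=\log|c_j|$, and let $(B_j)$ be the least concave majorant of $(b_j)$. There is a constant $C'=C'(n)>0$ such that $S:=\{j:b_j<B_j-C'\}$ contains no two consecutive integers.
\end{lemma}

\begin{proof}
Otherwise there are an index $j$ and a sequence of such polynomials along which $B_j-b_j$ and $B_{j+1}-b_{j+1}$ both tend to infinity. Rescale the variable and the polynomial so that $B_j=B_{j+1}=0$. Then $|c_r|\leq1$ for all $r$, with equality for some $r\leq j$ and for some $r\geq j+1$.

A subsequence converges to a hyperbolic polynomial $P$ with $c_j=c_{j+1}=0$ and with a non-zero coefficient on each side of these two. Let $r<j$ be the largest index with $c_r\neq0$. Then $R=P^{(r)}$ is hyperbolic and non-constant, with $R(0)\neq0$ and $R'(0)=R''(0)=0$. This contradicts $(R'/R)'(0)=-\sum_{R(a)=0}a^{-2}<0$.
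\end{proof}

\subsection{The sizes of the derivatives}
Assume RH. Then $\Xi(z)=\Xi(0)\prod_{\gamma>0}(1-z^2/\gamma^2)$ with every $\gamma$ real, so Lemma \ref{lem:LP} applies to $u(x)=\Xi(t+x/L)$. In view of \eqref{eq:leibniz},
\begin{equation}\label{eq:monotone}
D_j\asymp|e^\psi|\max_{r\leq j}|u_r|\qquad(0\leq j\leq n).
\end{equation}

Fix $t$, and apply Lemma \ref{lem:newton} with $c_j=\binom nju_j$. Set $\sigma_j:=(B_j-B_{j-1})_+$. By concavity,
\[
\sigma_1\geq\dots\geq\sigma_n\geq0,\qquad B_j^*:=\max_{r\leq j}B_r=B_0+\sigma_1+\dots+\sigma_j .
\]
We have $b_j=B_j$ at each vertex of the polygon, including $j=0$ and $j=n$. Hence $S\subseteq\{1,\dots,n-1\}$, and $\sigma_j=\sigma_{j+1}$ for $j\in S$.

Clearly $\max_{r\leq j}b_r\leq B_j^*$. The least $r\leq j$ with $B_r=B_j^*$ is either $j$ or a vertex, so $\max_{r\leq j}b_r\geq B_j^*-C'$ when $j\notin S$. When $j\in S$ we have $j-1\notin S$, and therefore $\max_{r\leq j}b_r\geq B_j^*-\sigma_j-C'$. In both cases
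\[
\max_{r\leq j}b_r=B_j^*-\tau_j+O(1),
\]
where $\tau_j=0$ for $j\notin S$ and $0\leq\tau_j\leq\sigma_j$ for $j\in S$. By \eqref{eq:monotone},
\begin{equation}\label{eq:profile}
\log\frac{D_n}{D_j}=z_j+O(1),\qquad\text{where }z_j:=\tau_j+\sum_{j<r\leq n}\sigma_r .
\end{equation}

\subsection{Completing the proof}
Let $\Delta:=\max_{1\leq j\leq n}(z_{j-1}-z_j)$, so that $\Delta\leq\log X+O(1)$ by \eqref{eq:profile}. For $j\in S$ we have $z_j-z_{j+1}=\sigma_j+\tau_j$, and if $1\notin S$ then $z_0-z_1=\sigma_1$. It follows that
\begin{equation}\label{eq:constraints}
0\leq\sigma_r\leq\Delta\quad(1\leq r\leq n),\qquad\tau_j\leq\min(\sigma_j,\Delta-\sigma_j)\quad(j\in S).
\end{equation}
For $0<y<\Delta/2$ define
\[
m(y):=\#\{r:\sigma_r\geq\Delta-y\},\qquad M(y):=\#\{r:\sigma_r>y\},\qquad S(y):=\{j\in S:\tau_j>y\}.
\]
Then $m(y)\leq M(y)$. If $j\in S(y)$, then $y<\sigma_j=\sigma_{j+1}<\Delta-y$ by \eqref{eq:constraints}, and so $m(y)<j<M(y)$. These data therefore define a vector $v(y)\in\W_n$ through \eqref{eq:W}.

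By \eqref{eq:constraints} again,
\[
\sigma_r=\int_0^{\Delta/2}\bigl(\mathbf 1_{r\leq m(y)}+\mathbf 1_{r\leq M(y)}\bigr)dy,\qquad\tau_j=\int_0^{\Delta/2}\mathbf 1_{S(y)}(j)\,dy .
\]
Thus $z_j=2\int_0^{\Delta/2}v_j(y)\,dy$. Since \eqref{eq:lambda} holds on $\W_n$, we get $2\sum_jh_jz_j\geq-\lambda\Delta$. Finally \eqref{eq:profile} gives
\[
\Phi\asymp D_n^{2k}\exp\Bigl(-2\sum_{j=0}^nh_jz_j\Bigr)\leq Y^{2k}e^{\lambda\Delta}\ll Y^{2k}X^\lambda .
\]
This is \eqref{eq:pointwise}, and Theorem \ref{thm:upper}(ii) follows. \qed

\section{Optimality: Proof of Theorem \ref{thm:opt}}\label{sec:opt}

\subsection{Multiple zeros}
Assume RH, and let $\half+i\gamma$ be a zero of multiplicity $m$ with $\gamma\in[T,2T]$. By \eqref{eq:monotone}, $D_j$ vanishes at $\gamma$ to order exactly $(m-j)_+$ for $0\leq j\leq n$. Near $\gamma$, the function $\Phi$ is therefore comparable to $|t-\gamma|^\nu$, where $\nu=2mk-2\sum_j\min(j,m)h_j$. If \eqref{eq:mult} fails for this $m$, then $\nu\leq-1$. This proves (i).

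For (ii) it suffices to construct $u_\delta$ so that
\begin{equation}\label{eq:target}
|f_\delta^{(j)}(x)|\asymp\delta^{v_j}\qquad(0\leq j\leq n)
\end{equation}
on a subinterval of $[-1,1]$ of length $\gg\delta$. The integral is then $\gg\delta^{1+2\sum h_jv_j}$, which tends to infinity.

\subsection{Vectors in $\V_n$}
Extend $v$ as in the definition of $\V_n$, so that $v_{2n}=0$. Fix an integer $c$ with $0\leq c\leq\max_jv_j$. Let $m$ be the least index with $v_m\leq c$, and put $A=\{r>m:v_r>c\}$. By (V2), $2|A\cap[m,d]|\leq d-m$ for all $d\geq m$.

Let $V$ be the span of $(y-i/2)^r$, $r<m$, and $(y\pm i/2)^r$, $r\in A$. This space is stable under conjugation of coefficients. By Lemma \ref{lem:polya} it contains no $(y-i/2)^j$ with $v_j\leq c$. A generic real linear functional $\ell_c$ on the polynomials of degree at most $2n$ that vanishes on $V$ therefore satisfies
\[
\ell_c\bigl((y-i/2)^j\bigr)=0\iff v_j>c\qquad(0\leq j\leq2n).
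\]

Let $u_\delta$ be the real polynomial of degree at most $2n$ with $u_\delta^{(r)}(0)=\sum_c\delta^c\ell_c(y^r)$. It tends to a non-zero polynomial because $\ell_0\neq0$. For small $\delta$,
\[
|f_\delta^{(j)}(0)|=\Bigl|\sum_c\delta^c\ell_c\bigl((y-i/2)^j\bigr)\Bigr|\asymp\delta^{v_j}\qquad(0\leq j\leq2n).
\]
Also $f_\delta^{(2n)}\ll1$ on $[-1,1]$. Let $0<\eta<1$. For $j\leq n$ and $|x|\leq\eta\delta$, Taylor's theorem and (V1) give
\[
f_\delta^{(j)}(x)-f_\delta^{(j)}(0)\ll\sum_{r=1}^{2n-j}(\eta\delta)^r\delta^{v_{j+r}}\ll\eta\,\delta^{v_j}.
\]
Taking $\eta$ small and fixed yields \eqref{eq:target}.

\subsection{Vectors in $\W_n$}
Let $v$ be given by \eqref{eq:W}. We first construct a hyperbolic polynomial $P$ whose non-zero coefficients are exactly those with index in $\{m,\dots,M\}\setminus S$. Suppose that a real polynomial of degree $d$ has only simple real zeros. This remains true after we add a sufficiently small multiple of $x^{d+1}$ or of $x^{d+2}$, with sign opposite to that of the leading coefficient. Since $S$ has no two consecutive elements, we obtain $P$ by starting from the constant $1$, repeating this step, and finally multiplying by $x^m$.

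Put $u_\delta(x)=\delta^{M/2}P(x/\sqrt\delta)$. This is hyperbolic, and it tends to a non-zero multiple of $x^M$. Let $\delta\leq x\leq2\delta$ and $j\leq M$, and let $r$ be the least index with $r\geq j$ that occurs in $P$. For small $\delta$ the term of index $r$ dominates, so
\[
|u_\delta^{(j)}(x)|\asymp\delta^{(M+r)/2-j}=\delta^{v_j}.
\]
The sequence $v_j$ is non-increasing and vanishes for $j\geq M$. Hence Lemma \ref{lem:LP} gives \eqref{eq:target} on $[\delta,2\delta]$, which completes the proof of Theorem \ref{thm:opt}. \qed

\end{document}
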